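\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{Scale-Invariant Tilings and Quasi-Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{remarknum}
\newenvironment{remark}{\par\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\par\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\maketitle

\begin{abstract}
A {\it scale-invariant tiling} of a graph $\Gamma$ is a partition of its vertices into finite, connected, isomorphic tiles whose adjacency graph is again $\Gamma$, together with a way of repeating this step so that the resulting blocks exhaust $\Gamma$. Nekrashevych and Pete asked whether a transitive graph with such a tiling must have polynomial growth. We show that it need not, even if it is an amenable Cayley graph. If $H$ is a lamplighter group with abelian lamps, a solvable Baumslag-Solitar group or a group $\Z^d\rtimes\Z$, then $H\times\Z^2$ has a Cayley graph with a scale-invariant tiling, and the same tile can be used at every step. The construction takes place over the locally finite coset graph of a quasi-normal subgroup. In the other direction, we prove that the growth is polynomial if the tiling is periodic, if it is random with invariant law, or if the graph is amenable and the blocks of each level are isomorphic to one another.
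\end{abstract}

\section{Introduction}

In 2006, I. Benjamini conjectured that a finitely generated group has polynomial growth if it contains a descending chain of finite index copies of itself with finite intersection (see \cite{S} and \cite{NP}). His motivation was renormalization in percolation theory. V. Nekrashevych and G. Pete \cite{NP} disproved the conjecture with lamplighter groups, solvable Baumslag-Solitar groups and affine groups over $\Z$.

What renormalization on $\Z^d$ uses, however, is a property of the graph: it can be cut into large boxes which fit together in the pattern of $\Z^d$ itself. Nekrashevych and Pete called such a structure a {\it scale-invariant tiling}. They built one for the Heisenberg group, were unable to do so for their groups of exponential growth, and asked whether every transitive graph with a scale-invariant tiling has polynomial growth \cite[Question 1.2]{NP}. We answer this question in the negative, and we give natural extra hypotheses under which the answer becomes positive. We know of no earlier result on it in either direction.

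The main tool comes from G. Conner and M. Mihalik \cite{CM}. They call a subgroup {\it quasi-normal} if it is commensurable with all of its conjugates, and they show that in a finitely generated group this happens exactly when the left coset graph is locally finite. That graph serves as a quotient even when there is no quotient group. We use it to split a tiling into two motions. Inside each coset we shrink by a large factor. In the coset graph we move each point by at most one step. The room gained by the first motion absorbs the distortion caused by the second.

In section 2, we restate the definition of a scale-invariant tiling in terms of maps and collect what we need about coset graphs.

Section 3 contains the counterexamples. Example \ref{Etree} is a non-amenable Cayley graph of degree 12 whose tiles have four vertices. Theorem \ref{main} is a general construction. It gives amenable counterexamples, among them Cayley graphs of $(\Z_2\wr\Z)\times\Z^2$, of $BS(1,2)\times\Z^2$ and of polycyclic groups of exponential growth (corollary \ref{answer}). All of these tilings are strongly scale-invariant in the sense of \cite{NP}.

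In section 4, we prove by averaging that a scale-invariant tiling does force polynomial growth when it is sufficiently homogeneous (theorem \ref{positive}). In particular, no counterexample can be built from tilings that are invariant under finite index subgroups.

In section 5, we compare our results with those on endomorphisms of groups and list the questions we leave open.

\section{Basic Technical Results}

Our graphs are simple, locally finite and countably infinite, and we identify a graph with its vertex set. A {\it transitive} graph is one that is connected and vertex-transitive. Cayley graphs are taken with respect to finite generating sets. We write $x\simeq y$ if $x$ and $y$ are equal or adjacent. A map $f:\Gamma\to\Gamma$ is {\it short} if $x\simeq y$ implies $f(x)\simeq f(y)$, and it {\it collapses} an edge if it identifies the two endpoints.

The following definition is from \cite[Question 1.2]{NP}.

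\medskip

\noindent{\bf (Scale-invariant tiling)} Partition $\Gamma^0=\Gamma$ into finite tiles that induce connected and pairwise isomorphic subgraphs. The tiling graph $\Gamma^1$ has the tiles as vertices, and two distinct tiles are adjacent if an edge of $\Gamma^0$ joins them. It is required that $\Gamma^1\cong\Gamma$. Obtain $\Gamma^{n+1}$ from a tiling of $\Gamma^n$ of the same kind, for each $n$. A vertex of $\Gamma^n$ then corresponds to a finite subset of $\Gamma$, which we call a {\it block of level $n$}. It is required that, for each vertex $x$, the blocks containing $x$ exhaust $\Gamma$. The tiling is {\it strongly scale-invariant} if the tiles used at the different steps are all isomorphic.

\medskip

Let $\Theta$ be a finite connected graph. A {\it $\Theta$-contraction} of $\Gamma$ is a short map $f:\Gamma\to\Gamma$ such that every fiber $f^{-1}(v)$ induces a copy of $\Theta$ and every edge of $\Gamma$ is the image of an edge. This is the same thing as a tiling by copies of $\Theta$ together with an isomorphism from the tiling graph to $\Gamma$. If $f$ is a $\Theta$-contraction and $\alpha$ is an automorphism of $\Gamma$, then $f\alpha$ and $\alpha f$ are $\Theta$-contractions.

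A scale-invariant tiling is thus given by a sequence of $\Theta_n$-contractions $f_n$ such that any two vertices are identified by some composition $F_n=f_n\cdots f_1$. The blocks of level $n$ are the fibers of $F_n$. The tiling is strongly scale-invariant if $\Theta_n$ does not depend on $n$.

\begin{lemma}\label{blocks}
The fibers of a finite composition of contractions are connected and have the same finite size.
\end{lemma}

\begin{proof}
Let $f$ be a $\Theta$-contraction and $X$ a finite connected set of vertices. Then $|f^{-1}(X)|=|\Theta||X|$. The fibers of $f$ are connected, and the fibers over adjacent vertices are joined by an edge, so $f^{-1}(X)$ is connected. Now use induction on the number of contractions.
\end{proof}

\begin{lemma}\label{criterion}
Suppose any two vertices of $\Gamma$ are identified by some finite composition of $\Theta$-contractions. Then $\Gamma$ is connected and has a strongly scale-invariant tiling with tile $\Theta$.
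\end{lemma}

\begin{proof}
Connectedness follows from lemma \ref{blocks}. List the vertices as $x_0,x_1,\ldots$, and suppose $f_1,\ldots,f_n$ have been chosen with $F_n$ constant on $\{x_0,\ldots,x_i\}$. Append $\Theta$-contractions that identify $F_n(x_0)$ with $F_n(x_{i+1})$, and continue. The resulting sequence is infinite because $\Gamma$ is infinite and each $F_n$ has finite fibers.
\end{proof}

Let $\Lambda$ be a tree with a chosen end and edge path metric $d$. Each vertex $v$ has a {\it parent} $\pi(v)$, its neighbor in the direction of that end. A {\it height function} is a map $h:\Lambda\to\Z$ with $h(\pi(v))=h(v)-1$. We call $w$ a {\it descendant} of $v$ if $\pi^i(w)=v$ for some $i\geq0$, and a {\it child} of $v$ if $\pi(w)=v$.

\begin{lemma}\label{tree}
For vertices $v,w$ of $\Lambda$:

1) $d(\pi(v),\pi(w))\leq d(v,w)$, and the inequality is strict if $v\neq w$ and $h(v)=h(w)$.

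2) $d(\pi(v),w)$ equals $d(v,w)+1$ if $w$ is a descendant of $v$, and equals $d(v,w)-1$ otherwise.
\end{lemma}

\begin{proof}
The map $\pi$ sends edges to edges, which gives the inequality in 1). The geodesic from $v$ to $w$ passes through $\pi(v)$ unless $w$ is a descendant of $v$, which gives 2). If $v\neq w$ have equal heights, the geodesic passes through both $\pi(v)$ and $\pi(w)$, so the distance drops by two.
\end{proof}

An {\it ascending triple} $(H,Q,t)$ consists of a group $H$, a subgroup $Q$ and an element $t$, such that $H$ is generated by $t$ and a finite subset of $Q$, the group $tQt^{-1}$ is a finite index subgroup of $Q$, and there is a homomorphism $h:H\to\Z$ with $h(Q)=0$ and $h(t)=1$. We do not assume that $Q$ is finitely generated. The generators of $H$ commensurate $Q$, so $Q$ is quasi-normal. Let $\Lambda$ be the coset graph of \cite{CM} with loops and multiple edges discarded. Its vertices are the cosets $gQ$, and $gQ$ is joined to $gt^{-1}Q$ for each $g\in H$. The next lemma is the case of \cite[Lemma 14 and Theorem 25]{CM} that we need.

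\begin{lemma}\label{coset}
The graph $\Lambda$ is a locally finite tree with parent map $\pi(gQ)=gt^{-1}Q$ and height function $h(gQ)=h(g)$. The group $H$ acts on it by automorphisms commuting with $\pi$.
\end{lemma}

\begin{proof}
The map $\pi$ is well defined since $qt^{-1}Q=t^{-1}(tqt^{-1})Q=t^{-1}Q$ for $q\in Q$. It commutes with left multiplication. The graph is connected since $Q$ and $t$ generate $H$. A highest vertex of a cycle would have two parents, so there are no cycles. The children of $gQ$ are the cosets $gqtQ$ with $q\in Q$, and there are $[Q:tQt^{-1}]$ of them.
\end{proof}

A {\it scaling} of $(H,Q,t)$ is an injective endomorphism $\phi$ of $H$ such that $\phi(t)=t$, the group $\phi(Q)$ is a finite index subgroup of $Q$, and the map
$$\kappa:\Lambda\to\Lambda,\qquad \kappa(gQ)=\phi(g)Q$$
is bijective. Since $\kappa$ commutes with $\pi$, it is an isometry. A {\it digit set} for $\phi$ is a set $D\subset Q$ that contains $1$ and has exactly one element in each coset $\phi(Q)q$, $q\in Q$.

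\begin{lemma}\label{digits}
If $D$ is a digit set, then each $g\in H$ is uniquely of the form $\phi(y)z$ with $y\in H$ and $z\in D$. The map $\theta_D(g)=y$ fixes the powers of $t$ and satisfies $\kappa(\theta_D(g)Q)=gQ$.
\end{lemma}

\begin{proof}
If $g=\phi(y)z$, then $\kappa(yQ)=gQ$. So $y$ must lie in the coset $y_0Q=\kappa^{-1}(gQ)$. For $y=y_0q$ the equation reads $\phi(y_0)^{-1}g=\phi(q)z$. Its left side lies in $Q$, so it has exactly one solution $(q,z)\in Q\times D$. Finally $t^i=\phi(t^i)\cdot1$.
\end{proof}

\section{Examples of Scale-Invariant Tilings with Exponential Growth}

The first example already answers the question. It also shows the layered structure of the general construction in its simplest form.

\begin{example}\label{Etree}
Let $T$ be the trivalent tree, viewed as the Cayley graph of $\Z_2*\Z_2*\Z_2$. Let $K$ be the group of pairs $(v,j)\in T\times\Z$ such that the word length of $v$ is congruent to $j$ mod 2. Join $(v,j)$ to $(w,j)$ if $d(v,w)=2$, and to $(w,j\pm1)$ if $d(v,w)=1$. This is a Cayley graph $\Gamma$ of $K$, of degree 12. Since $K$ contains a non-abelian free group, $\Gamma$ has exponential growth. We show that $\Gamma$ has a strongly scale-invariant tiling.

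Choose an end of $T$, with parent map $\pi$, and define
$$f(v,3m)=(v,m),\quad f(v,3m+1)=(\pi(v),m),\quad f(v,3m+2)=(v,m).$$
These formulas respect the parity condition. If $c$ and $c'$ are the children of $v$, the fiber over $(v,m)$ is
$$\{(v,3m),\ (c,3m+1),\ (c',3m+1),\ (v,3m+2)\}.$$
It induces the graph $\Theta$ obtained by deleting one edge from the complete graph on four vertices.

Consider an edge with both endpoints in the layers $3m$, $3m+1$, $3m+2$. By lemma \ref{tree} its endpoints go to points of layer $m$ at distance at most 2 in $T$. This distance is even, so the images are equal or adjacent. The edges between layers $3m+2$ and $3m+3$ map bijectively to the edges between layers $m$ and $m+1$, and the edges in layer $3m$ map bijectively to those in layer $m$. Hence $f$ is a $\Theta$-contraction.

Every automorphism of $T$, combined with any translation of $\Z$ of the matching parity, is an automorphism of $\Gamma$. These automorphisms are transitive on the edges inside layers and on the edges between layers, and $f$ collapses edges of both kinds. So if $x\neq y$, there is an automorphism $\alpha$ such that $f\alpha$ collapses an edge of a geodesic from $x$ to $y$, and therefore brings $x$ and $y$ closer. By induction, lemma \ref{criterion} applies. $\square$
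\end{example}

In this example every tile contains edges of every kind. We will see in proposition \ref{amenable} that this cannot happen in an amenable graph of exponential growth. For amenable graphs we therefore use the parent map on one side of a hyperplane only. We also need a way to keep the tiles isomorphic on the two sides. Both are arranged by attaching a box to each group element and declaring elements adjacent when their boxes meet and their cosets are close.

\medskip

\noindent{\bf (Box system)} A {\it box system} for an ascending triple $(H,Q,t)$ consists of a scaling $\phi$, two digit sets $D$ and $D'$, an action of $H$ on a set $V$, a bijection $\delta:V\to V$ with $\delta(g\xi)=\phi(g)\delta(\xi)$ for all $g\in H$ and $\xi\in V$, and a subset $B\subset V$, such that:

1) For each $g\in H$, there are only finitely many $q\in Q$ with $gqB\cap B\neq\emptyset$.

2) $\delta(B)=\bigcup_{z\in D'}zB$.

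3) The sets $wB$, for $w\in D\cup Dt$, lie in $\delta(B)$ and have a common point.

4) The graph on $D'\cup\{t\}$, in which $w$ and $w'$ are joined when $wB$ meets $w'B$, is connected.

5) Each $q\in Q$ is sent to $1$ by some finite composition of the two maps $q\mapsto\theta_D(q)$ and $q\mapsto t\,\theta_D(qt^{-1})$.

\medskip

The digits in $D'$ are spread out, so that their boxes fill $\delta(B)$. They will reproduce all edges of the graph. The digits in $D$ are bunched together, so that their boxes still overlap after a step in the coset graph.

\begin{theorem}\label{main}
Suppose the ascending triple $(H,Q_0,t)$ has a box system whose digit sets have $k$ elements. Then $H\times\Z^2$ has a Cayley graph with a strongly scale-invariant tiling. The tiles have $21k$ vertices.
\end{theorem}

\begin{proof}
Write $\phi_0,D_0,D_0',V_0,\delta_0,B_0$ for the given box system.

\medskip

\noindent{\it The first factor $\Z$.} Let $G=H\times\Z$, let $\ell:G\to\Z$ be the projection to the second factor, and extend $h$ to $G$ by $h(g,n)=h(g)$. Identify $t$ with $(t,0)$ and put $Q=Q_0\times\Z$. Then $(G,Q,t)$ is an ascending triple with the same coset graph $\Lambda$. Let $G$ act on $V=V_0\times\R$, with $\Z$ translating $\R$, and set
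$$\phi(g,n)=(\phi_0(g),3n),\quad \delta(\xi,r)=(\delta_0(\xi),3r),\quad B=B_0\times[-2,2],$$
$$D=D_0\times\{-1,0,1\},\qquad D'=D_0'\times\{-4,0,4\}.$$

This is again a box system. Condition 1) is clear. Conditions 2) and 4) hold because $[-6,-2]$, $[-2,2]$ and $[2,6]$ cover $[-6,6]$, and the outer two intervals meet the middle one. Both maps in 5) fix the identity and act on the factor $\Z$ by rounding $n/3$ to the nearest integer. This lowers $|n|$ when $n\neq0$, so 5) holds.

We need a stronger form of 3). Put $s=(t,-2)\in G$. For $w\in D\cup Dt\cup Ds$, the second factor of $wB$ is $[i-2,i+2]$ for some $-3\leq i\leq1$. This interval lies in $[-6,6]$ and contains $-1$. Hence:
\begin{itemize}
\item[$(\ast)$] The sets $wB$, for $w\in D\cup Dt\cup Ds$, lie in $\delta(B)$ and have a common point.
\end{itemize}

\noindent{\it The graph.} Let $\Gamma$ have vertex set $G\times\Z$, and call $G\times\{j\}$ its $j$th layer. Declare $(g,j)\simeq(g',j')$ if $gB\cap g'B\neq\emptyset$ and either
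$$j=j'\hbox{ and }d(gQ,g'Q)\leq2,\quad\hbox{ or }\quad|j-j'|=1\hbox{ and }d(gQ,g'Q)\leq1.$$
This relation is invariant under left multiplication by $G\times\Z$. Since $\Lambda$ is locally finite, condition 1) implies that $\Gamma$ is locally finite. We verify the hypothesis of lemma \ref{criterion}. That lemma also shows that $\Gamma$ is connected, and hence a Cayley graph of $G\times\Z=H\times\Z^2$.

\medskip

\noindent{\it The map.} The homomorphism $\chi=\ell+2h:G\to\Z$ vanishes on $s$. So the formulas
$$\tau(g)=gt^{-1},\qquad \sigma(g)=\begin{cases}gs^{-1}&\hbox{if }\chi(g)\geq0,\\ g&\hbox{if }\chi(g)<0\end{cases}$$
define bijections of $G$. Write $\theta=\theta_D$ and $\theta'=\theta_{D'}$, and put
$$p_0=p_6=\theta',\qquad p_1=p_5=\theta\tau,\qquad p_2=p_4=\theta,\qquad p_3=\theta\sigma.$$
Define $f:\Gamma\to\Gamma$ by
$$f(g,7m+i)=(p_i(g),m)\qquad(0\leq i\leq6).$$

If $p_i(g)=y$, then $g=\phi(y)w$ for some $w\in D'\cup D\cup Dt\cup Ds$. By 2) and $(\ast)$ we have $gB\subset\phi(y)\delta(B)$, that is,
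\begin{equation}\label{eqbox}
gB\subset\delta(p_i(g)B).
\end{equation}
Also $gs^{-1}Q=gt^{-1}Q=\pi(gQ)$, so lemma \ref{digits} gives
\begin{equation}\label{eqcoset}
\kappa(p_i(g)Q)=\begin{cases}\pi(gQ)&\hbox{if }i\in\{1,5\},\hbox{ or }i=3\hbox{ and }\chi(g)\geq0,\\ gQ&\hbox{otherwise.}\end{cases}
\end{equation}

\noindent{\it The map $f$ is short.} Suppose $(g,j)\simeq(g',j')$. By (\ref{eqbox}) and the injectivity of $\delta$, the boxes of the two images meet. It remains to bound the distance between their cosets, using (\ref{eqcoset}) and the fact that $\kappa$ is an isometry.

If $\{j,j'\}=\{7m+6,7m+7\}$, the images lie in consecutive layers and the distance is unchanged, so it is at most 1. For any other pair of consecutive layers, the images lie in a single layer. At most one of the two cosets is replaced by its parent, so the distance is at most 2.

Now let $j=j'$. If neither coset is replaced by its parent, or both are, the distance does not increase. Up to symmetry, the remaining case is $j\equiv3\pmod 7$ with $\chi(g)\geq0>\chi(g')$. Suppose that $d(\pi(gQ),g'Q)>2$. By lemma \ref{tree}, $g'Q$ is then a descendant of $gQ$ at distance 2, so $h(g')=h(g)+2$. Since $gB$ meets $g'B$, we have $\ell(g')\geq\ell(g)-4$. Hence $\chi(g')\geq\chi(g)$, a contradiction.

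\medskip

\noindent{\it Every edge is the image of an edge.} Let $(y,m)$ and $(y',m')$ be adjacent, with $m'\in\{m,m+1\}$, and choose $\xi\in yB\cap y'B$. By 2), the point $\delta(\xi)$ lies in $gB$ for some $g\in\phi(y)D'$, and in $g'B$ for some $g'\in\phi(y')D'$. Moreover $d(gQ,g'Q)=d(yQ,y'Q)$. So $(g,7m+6)$ is adjacent to $(g',7m+6+m'-m)$, and $f$ maps this edge to the given one.

\medskip

\noindent{\it The fibers.} The fiber over $(y,m)$ is the union of the sets $P_i\times\{7m+i\}$, where
$$P_0=P_6=\phi(y)D',\qquad P_1=P_5=\phi(y)Dt,\qquad P_2=P_4=\phi(y)D,$$
$$P_3=\sigma^{-1}(\phi(y)D)\subset\phi(y)(D\cup Ds).$$
Each $P_i$ has $3k$ elements. We regard $P_i$ as a subset of its layer. For even $i$ its elements lie in the coset $\phi(y)Q$. For odd $i$ each of them lies in this coset or in a child of it. By $(\ast)$, the boxes of all elements of $P_1,\ldots,P_5$ have a common point. Therefore each of $P_1,\ldots,P_5$ induces a complete graph, and for $1\leq i\leq4$ every vertex of $P_i$ is adjacent to every vertex of $P_{i+1}$. By 4), every vertex of $P_0$ is connected within the fiber to $\phi(y)t\in P_1$, and likewise for $P_6$ and $P_5$. So the fiber is connected.

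Left multiplication by $(\phi(y),7m)$ carries the six parts with $i\neq3$ of the fiber over $(1,0)$ to the corresponding parts of the fiber over $(y,m)$. In both fibers, $P_3$ is a complete graph on $3k$ vertices that is joined to all of $P_2\cup P_4$ and to nothing else. So the two fibers are isomorphic. Thus $f$ is a $\Theta$-contraction for a graph $\Theta$ with $21k$ vertices.

\medskip

\noindent{\it Any two vertices can be identified.} We use only $f$ and left translations. If the two vertices lie in different layers, translate so that these are the layers $0$ and $j>0$. Their images under $f$ lie in the layers $0$ and $\lfloor j/7\rfloor$. By repetition we may assume that the vertices are $(g,j)$ and $(g',j)$. We can translate $j$ to any residue mod 7 before each use of $f$. So it suffices to identify $g$ with $g'$ by a composition of left translations of $G$ and the maps $\theta$, $\theta\tau$ and $\theta\sigma$. We use induction on $d(gQ,g'Q)$.

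If $gQ=g'Q$, translate the pair to $(1,q)$ with $q\in Q$. The map $\theta$ sends it to $(1,\theta(q))$. The map $\theta\tau$, followed by left translation by $t$, sends it to $(1,t\theta(qt^{-1}))$. So condition 5) finishes this case.

Suppose $gQ\neq g'Q$. Translate so that $g=1$, and apply $\theta$ until $\ell(g')=0=\ell(g)$. This does not change the distance between the cosets. After exchanging the names of $g$ and $g'$ if necessary and translating again, we have $g=1$, $\ell(g')=0$ and $h(g')\leq0$. Now apply $\theta\sigma$. If $h(g')=0$, then $\chi(g)=\chi(g')=0$, and $\sigma$ replaces two distinct cosets of equal height by their parents. If $h(g')<0$, then $\sigma$ fixes $g'$ and replaces $gQ$ by its parent, and $g'Q$ is not a descendant of $gQ$. In both cases the distance between the cosets drops, by lemma \ref{tree}. This completes the induction.
\end{proof}

It remains to find box systems. The scalings in the next two examples are of the kind used in \cite{NP}.

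\begin{example}\label{Eaffine}
Let $M$ be a $d\times d$ integer matrix with $\det M\neq0$, and let $N=\bigcup_{i\geq0}M^{-i}\Z^d$. Let $H_M$ be the set $N\times\Z$ with the product
$$(x,i)(x',i')=(x+M^ix',i+i').$$
With $Q=\Z^d\times\{0\}$ and $t=(0,1)$ this is an ascending triple. For $M=(m)$ the group is $BS(1,m)$, and for $\det M=\pm1$ it is $\Z^d\rtimes_M\Z$. If $|\det M|>1$, then $Q$ is quasi-normal but not normal.

Use the maximum norm on $\R^d$, and let $\mu\geq1$ bound the operator norms of $M$ and $M^{-1}$. Choose an odd integer $b\geq\mu+1$ prime to $\det M$, and then an integer $a\geq\mu b$ prime to $b$. Put $\phi(x,i)=(bx,i)$. The cosets of height $i$ correspond to the elements of $N/M^i\Z^d$, on which $\kappa$ acts as multiplication by $b$. Since $(\det M)M^{-1}$ is an integer matrix, every element of this group has order dividing a power of $\det M$. So $\kappa$ is bijective and $\phi$ is a scaling.

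Let $H_M$ act on $V=\R^d$ by $(x,i)\xi=x+M^i\xi$, and set
$$\delta(\xi)=b\xi,\quad B=[-a,a]^d,\quad D=\{z\in\Z^d:\|z\|<b/2\},\quad D'=2aD.$$
Both $D$ and $D'$ are digit sets, since $b$ is odd and prime to $2a$. Condition 1) holds because $B$ and $g^{-1}B$ are bounded. The closed cubes $z+B$, $z\in D'$, subdivide the cube $\delta(B)$, and $tB$ meets $B$ at the origin. This gives 2) and 4). For $z\in D$, the points of $z+B$ and of $z+MB$ have norm at most $b/2+\mu a\leq ba$. Both sets contain the origin, because $\|z\|\leq a$ and $\|M^{-1}z\|\leq a$. This gives 3). On $Q$, the map $\theta_D$ divides each coordinate by $b\geq3$ and rounds to the nearest integer, which gives 5). $\square$
\end{example}

\begin{example}\label{Elamp}
Let $A$ be a non-trivial finite abelian group, and let $Q=A[u,u^{-1}]$ be the group of Laurent polynomials with coefficients in $A$. The lamplighter group $A\wr\Z$ is $Q\times\Z$ with the product $(x,i)(x',i')=(x+u^ix',i+i')$. With $t=(0,1)$ we obtain an ascending triple whose coset graph is a line. The map $\phi(x,i)=((1-u)x,i)$ is a scaling, and $\phi(Q)$ is the kernel of the evaluation $x\mapsto x(1)\in A$. So $D=Au$ and $D'=Au^2$ are digit sets.

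Embed $Q$ diagonally in $V=A((u))\times A((u^{-1}))$, and let $(x,i)\xi=x+u^i\xi$. Let $\delta$ be multiplication by $1-u$, which is a bijection of $V$. Consider the subgroups
$$W(i,j)=u^iA[[u]]\times u^jA[[u^{-1}]]$$
of $V$. The intersection $Q\cap W(i,j)$ is the finite set of polynomials whose exponents lie in $[i,j]$. Put $B=W(0,1)$, so that $tB=W(1,2)$ and $\delta(B)=W(0,2)$.

If $(x,i)B$ meets $B$, then $x\in W(-|i|,|i|+1)$, which gives 1). Condition 2) is the equality $Au^2+W(0,1)=W(0,2)$. Since $D\subset B\cap tB$, the sets in 3) are just $B$ and $tB$, which contain $0$ and lie in $\delta(B)$. Each $z\in D'$ lies in both $z+B$ and $tB$, which gives 4). The two maps in 5) are
$$x\mapsto\frac{x-x(1)u}{1-u}\qquad\hbox{and}\qquad x\mapsto u\,\frac{x-x(1)}{1-u}.$$
If the exponents of $x$ lie in $[i,j]$ with $i\leq0<j$, the second map moves them into $[i+1,j]$. If they lie in $[1,j]$ with $j\geq1$, the first map moves them into $[1,j-1]$. So every $x$ can be sent to $0$, which gives 5). $\square$
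\end{example}

\begin{corollary}\label{answer}
Let $H$ be one of the groups $H_M$, or a group $A\wr\Z$ with $A$ finite, abelian and non-trivial. Then $H\times\Z^2$ has a Cayley graph with a strongly scale-invariant tiling. In particular, there are amenable Cayley graphs of exponential growth with strongly scale-invariant tilings, and the group can be chosen polycyclic.
\end{corollary}

\begin{proof}
Apply theorem \ref{main} to examples \ref{Eaffine} and \ref{Elamp}. These groups are metabelian, hence amenable. The lamplighter groups and the groups $BS(1,m)$ with $m\geq2$ have exponential growth. So does the polycyclic group $H_M$ for $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
\end{proof}

\begin{remark}
The tiles have 42 vertices for $H=\Z_2\wr\Z$. For $H=BS(1,2)$ one can take $b=3$ and $a=7$, and the tiles have 63 vertices.
\end{remark}

\section{Conditions on a tiling that force polynomial growth}

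An argument of J. Franks \cite{F} shows that a group with an expanding endomorphism of finite index image has polynomial growth (see the discussion in \cite{NP}). The following lemma is a version of that argument in which distances need only shrink on average. Call a set of edges of $\Gamma$ {\it $k$-collapsible} if there is a short map $\Gamma\to\Gamma$, with fibers of size at most $k$, that collapses all of them.

\begin{lemma}\label{average}
Let $\Gamma$ be a transitive graph, $k\geq1$ and $0<\epsilon\leq1$. Suppose that every finite set $E$ of edges has a random $k$-collapsible subset that contains each edge of $E$ with probability at least $\epsilon$. Then $\Gamma$ has polynomial growth.
\end{lemma}

\begin{proof}
For real $R\geq0$ let $\beta(R)$ be the number of vertices in a ball of radius $R$, and put $c=1-\epsilon/2$. Fix $R\geq1$ and a vertex $o$. Let $X$ be the ball of radius $R$ about $o$, and let $E$ be the set of edges in $X$. For each $y\in X$ choose a geodesic from $o$ to $y$. For $C\subset E$ let $L_C(y)$ be the number of edges of this geodesic that are not in $C$.

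For the random set $C$ of the hypothesis, the expectation of each $L_C(y)$ is at most $(1-\epsilon)R$. Hence there is a $k$-collapsible $C$ for which the average of $L_C(y)$ over $y\in X$ is at most $(1-\epsilon)R$. By Markov's inequality, the proportion of $y\in X$ with $L_C(y)>cR$ is at most $(1-\epsilon)/c\leq c$.

Let $f$ be a short map that collapses $C$ and has fibers of size at most $k$. The distance from $f(o)$ to $f(y)$ is at most $L_C(y)$. So $f$ maps at least $(\epsilon/2)\beta(R)$ vertices into a ball of radius $cR$, and
$$\beta(R)\leq\frac{2k}{\epsilon}\,\beta(cR).$$
Iterating until the radius is less than 1 gives $\beta(R)\leq(2k/\epsilon)^{1+\log R/\log(1/c)}$, which is a polynomial bound.
\end{proof}

In \cite{SW}, P. Soardi and W. Woess proved that a transitive graph is amenable if and only if its automorphism group, with the topology of pointwise convergence, is amenable and unimodular. This supplies the averaging in the next proof.

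\begin{proposition}\label{amenable}
Let $\Gamma$ be an amenable transitive graph. Suppose $f:\Gamma\to\Gamma$ is a short map whose fibers are connected and have at most $k$ vertices, and suppose each fiber contains an edge from every $Aut(\Gamma)$-orbit of edges. Then $\Gamma$ has polynomial growth.
\end{proposition}

\begin{proof}
Let $\nu$ be a right invariant mean on the bounded continuous functions on $Aut(\Gamma)$. We view it as a finitely additive probability measure on the open and closed subsets. For an edge $e$ put
$$r(e)=\nu\{\alpha\in Aut(\Gamma):f\hbox{ collapses }\alpha(e)\}.$$
By right invariance, $r$ is constant on each orbit of edges.

Fix a vertex $o$, and let $E_0$ be the set of edges in the ball of radius $k$ about $o$. Let $O$ be an orbit of edges. For each $\alpha$, the fiber containing $\alpha(o)$ contains an edge of $O$, and this edge is $\alpha(e)$ for some $e\in O\cap E_0$. Hence $\sum_{e\in O\cap E_0}r(e)\geq1$. It follows that $r(e)\geq1/|E_0|$ for every edge $e$.

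For a finite set $E$ of edges, let $C(\alpha)$ be the set of edges of $E$ collapsed by $f\alpha$. This set is $k$-collapsible. As a function of $\alpha$ it is locally constant and takes finitely many values. Its distribution under $\nu$ satisfies the hypothesis of lemma \ref{average} with $\epsilon=1/|E_0|$.
\end{proof}

For a scale-invariant tiling, let $\mathcal P_n$ be the partition of $\Gamma$ into blocks of level $n$. A {\it random scale-invariant tiling} is a random sequence of partitions $(\mathcal P_n)$ that almost surely comes from a scale-invariant tiling. A vertex is {\it interior} for $\mathcal P_n$ if its block contains all of its neighbors. Since the blocks exhaust $\Gamma$, each vertex is interior for all large $n$.

\begin{theorem}\label{positive}
A transitive graph $\Gamma$ has polynomial growth in each of the following cases.

1) $\Gamma$ is a Cayley graph of $G$, and it has a scale-invariant tiling in which each $\mathcal P_n$ is invariant under some finite index subgroup of $G$.

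2) $\Gamma$ has a random scale-invariant tiling whose law is invariant under a vertex-transitive group of automorphisms.

3) $\Gamma$ is amenable, and it has a scale-invariant tiling in which, for each $n$, the blocks of level $n$ induce pairwise isomorphic subgraphs of $\Gamma$.

4) $\Gamma$ is amenable and edge-transitive, and it has a scale-invariant tiling.
\end{theorem}

\begin{proof}
Fix a vertex $o$. By lemma \ref{blocks}, the blocks of level $n$ are connected and have a common size $k_n$. The map $F_n$ shows that the set of edges lying inside these blocks is $k_n$-collapsible.

1) Choose $n$ such that $o$ is interior for $\mathcal P_n$. This partition has finitely many $G$-translates, say $m$. For a uniformly chosen translate, each vertex is interior with probability at least $1/m$. So each edge lies inside a block with probability at least $1/m$, and lemma \ref{average} applies.

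2) By countable additivity there are $n$ and $k$ such that the event ``$o$ is interior for $\mathcal P_n$ and $k_n=k$'' has probability $\epsilon>0$. By invariance, the probability is the same for every vertex in place of $o$. Given a finite set $E$ of edges, let $C$ be the set of edges of $E$ lying inside blocks of level $n$ if $k_n=k$, and let $C$ be empty otherwise. Then $C$ is $k$-collapsible and contains each edge of $E$ with probability at least $\epsilon$. Again lemma \ref{average} applies.

3) Choose $n$ such that $o$ is interior for $\mathcal P_n$. A vertex is interior exactly when its degree in its block equals the degree of $\Gamma$. So every block of level $n$ has an interior vertex, and hence contains an edge from every orbit. Apply proposition \ref{amenable} to $F_n$.

4) Choose $n$ with $k_n\geq2$. Every block of level $n$ contains an edge, and there is only one orbit of edges. Apply proposition \ref{amenable} to $F_n$.
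\end{proof}

\section{Closing Remarks}

Question 1.1 of \cite{NP} is a separate problem. It concerns groups with an injective endomorphism of finite index image whose iterated images have finite intersection. J. Der\'e \cite{D} proved that a virtually polycyclic group with such an endomorphism is virtually nilpotent. He and M. Pengitore \cite{DP} extended this to finitely generated solvable groups of finite abelian ranks (see also \cite{HLV}). So the polycyclic groups of exponential growth in corollary \ref{answer} have no such endomorphism, although they have Cayley graphs with strongly scale-invariant tilings. The scalings we use fix $t$, and it is the motion in the coset graph that absorbs this direction into the blocks.

Proposition \ref{amenable} limits the use of our amenable examples for renormalization. At every level, some of their blocks have no interior vertex, and no other tiling of these graphs can avoid this when the growth is exponential.

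\begin{remark}
We have not settled the following questions.

a) Can the factor $\Z^2$ be removed from corollary \ref{answer}? By theorem \ref{positive}, an edge-transitive Cayley graph of a lamplighter group has no scale-invariant tiling.

b) Does some transitive graph of intermediate growth have a scale-invariant tiling?

c) Does part 3) of theorem \ref{positive} hold without the assumption of amenability?
\end{remark}

\end{document}
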